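\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{Isomorphism rigidity of cyclically presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider cyclic presentations, with relators of any length, whose subscripts avoid an explicit finite list of congruences. We show that if two such presentations have no symmetry other than the shift and define isomorphic hyperbolic groups, then they have the same number of generators and differ by a substitution $x_i\mapsto x_{ui}^{\pm1}$. The hypotheses hold for almost all irreducible cyclic presentations of each length $r\geq 3$, $r\neq 4$. For positive length three relators, this solves the isomorphism problem among the T(6) groups on $n$ generators when $n$ is a prime power, and for general $n$ it does so apart from $O(2^{\omega(n)})$ explicit classes.
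\end{abstract}

\noindent {\bf MSC:} 20F05; 20F06; 20F28; 20F67.

\noindent {\bf Keywords:} cyclically presented group; isomorphism problem; hyperbolic group; curvature; Carter subgroup.

\section{Introduction}

We prove that, in most cases, the group $G_n(w)$ defined by the cyclic presentation
\[P_n(w)=\pres{x_0,\ldots,x_{n-1}}{w(x_i,x_{i+1},\ldots,x_{i+n-1})\ (0\leq i<n)}\]
(subscripts mod $n$) determines $n$, and determines $w$ up to the obvious changes.

For relators of length three it is now known which of these groups are hyperbolic. The last positive cases were settled by Chinyere, Edjvet and Williams \cite{CEW}, and for the last non-positive cases see \cite{Rokicki}. Much less is known about which of them are isomorphic. Cavicchioli, Repov\v{s} and Spaggiari \cite[Problem 2.9]{CRS} asked for arithmetic conditions that determine the isomorphism type of $G_n(x_0x_kx_l)$, and the corresponding question for $G_n(x_0x_mx_k^{-1})$ is studied in \cite{BV,COS}. Mohamed and Williams \cite{MW} determined the isomorphism classes of the groups $G_n(x_0x_kx_l)$ for $n\leq 29$, identified the T(6) groups as the essential case, and tested the abelianization as an invariant for $n<210$. In \cite{CEW} hyperbolicity is used to separate the group $G_n(x_0x_1x_{n/2-1})$ from the T(6) groups. Here we separate the T(6) groups from one another, by a method that applies to relators of every length. Isomorphism rigidity is known for generic presentations with a fixed number of generators and long relators \cite{Kapovich,KSS}; in our setting the relators may be short and the hypotheses are explicit.

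Let $w=x_{i_1}^{\epsilon_1}\cdots x_{i_r}^{\epsilon_r}$, where $r\geq3$ and $\epsilon_j=\pm1$. Its \emph{differences} are $d_j=i_{j+1}-i_j\in\Z_n$ ($j$ mod $r$). The presentation $P=P_n(w)$ is \emph{irreducible} if the differences generate $\Z_n$; otherwise it is a disjoint union of copies of an irreducible presentation. By the \emph{star graph} $\Lambda$ we mean the link of the vertex of the presentation complex. It has $2n$ vertices and one edge for each of the $rn$ corners. The shift $x_i\mapsto x_{i+1}$ generates a free action of $\Z_n$ on $\Lambda$, and we put $\Theta=\Lambda/\Z_n$. This graph has two vertices, each of degree $r$, and $r$ edges. The $j$th edge is the corner leading from the $j$th letter of $w$ to the next, and is a loop if and only if $\epsilon_j\neq\epsilon_{j+1}$. We label it $d_j$, so a closed path in $\Theta$ lifts to a closed path in $\Lambda$ if and only if the signed sum of its labels is $0$.

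We call $P$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $P$ is irreducible, and $w$ is not a word of length four with exponent sum zero;
\item[(A2)] every closed path in $\Theta$ of length at most five with label sum $0$ is null-homologous.
\end{itemize}
Condition (A2) holds whenever $\Lambda$ has girth at least six, which is what we mean by T(6). If $P$ is admissible and $r\geq4$ then $G_n(w)$ is hyperbolic (Lemma \ref{lem:basic}). If $r=3$ then (A2) is equivalent to T(6), and the few non-hyperbolic cases are listed in \cite{CW}.

We call $P_n(w)$ and $P_{n'}(w')$ \emph{equivalent} if $n=n'$ and some substitution
\begin{equation}\label{eq:sub}
x_i\mapsto x_{ui}^{\epsilon}\qquad(u\in\Z_n^*,\ \epsilon=\pm1)
\end{equation}
carries the relators of the first to those of the second, up to cyclic permutation and inversion. Let $s(P)$ be the number of substitutions \eqref{eq:sub} that carry $P$ to itself, and call $P$ \emph{asymmetric} if $s(P)=1$. For admissible $P$ the number $s(P)$ divides $2r$ (Lemma \ref{lem:basic}).

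\begin{maintheorem}\label{thm:A}
Let $P=P_n(w)$ and $P'=P_{n'}(w')$ be admissible, with $G_n(w)$ hyperbolic. Suppose that either
\begin{itemize}
\item[(a)] $P$ and $P'$ are asymmetric; or
\item[(b)] $n=n'$ is a power of a prime that does not divide $s(P)$.
\end{itemize}
Then $G_n(w)\cong G_{n'}(w')$ if and only if $P$ and $P'$ are equivalent.
\end{maintheorem}

The proof has two parts. A curvature argument shows that the extension of the group by its shift determines the presentation. We then show that the group determines the shift, because the shift generates a self-normalizing cyclic subgroup of a finite group of outer automorphisms. In case (a) this step uses Vdovin's theorem on Carter subgroups \cite{Vdovin}, and hence the classification of finite simple groups. In case (b) Sylow's theorem suffices. The idea of comparing two cyclic symmetries inside one finite group is familiar from the study of Cayley graphs \cite{Babai} and of cyclic branched covers of knots \cite{Zimmermann}.

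The word $x_0x_kx_l$ has the triple of differences $(d_1,d_2,d_3)=(k,l-k,-l)$. By \cite[Lemma 5.1]{EW}, an irreducible presentation $P_n(x_0x_kx_l)$ is T(6) if and only if
\begin{equation}\label{eq:T6}
3d_i\not\equiv0\quad\text{and}\quad 2(d_i-d_j)\not\equiv0\pmod n\qquad\text{for all }i\neq j.
\end{equation}
Call two triples \emph{similar} if one is a permutation of a unit multiple of the other. Call a triple \emph{special} if it is similar to $(1,v,-1-v)$, where $v^2\equiv1$ or $v^2+v+1\equiv0 \bmod n$. We write $\omega(n)$ for the number of distinct primes dividing $n$.

\begin{maincorollary}\label{cor:B}
Let $P_n(x_0x_kx_l)$ and $P_{n'}(x_0x_{k'}x_{l'})$ be irreducible and T(6). Suppose that neither triple of differences is special, or that $n=n'$ is a prime power. Then the two groups are isomorphic if and only if $n=n'$ and the triples are similar.

For every $n$, the number of isomorphism classes of groups $G_n(x_0x_kx_l)$ with $\gcd(n,k,l)=1$ is
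\[\frac n6\prod_{p\mid n}\Bigl(1+\frac1p\Bigr)+O\bigl(2^{\omega(n)}\bigr).\]
\end{maincorollary}

So, in these cases, the elementary isomorphisms of \cite[Lemma 2.1]{EW} account for all isomorphic pairs. For general words we obtain the following, where $J_m(n)=n^m\prod_{p\mid n}(1-p^{-m})$ and $\varphi=J_1$.

\begin{maincorollary}\label{cor:C}
Fix $r\geq3$ with $r\neq4$, and let $n\to\infty$. Among the words $w$ of length $r$ for which $P_n(w)$ is irreducible, the proportion for which it is admissible, asymmetric and defines a hyperbolic group tends to $1$. The number of isomorphism classes of groups defined by these irreducible presentations is
\[(1+o(1))\,\frac{2^{r-2}J_{r-1}(n)}{r\,\varphi(n)}.\]
\end{maincorollary}

\begin{remark*}
Some hypothesis on symmetry is needed in Theorem \ref{thm:A}. Let $n=2h$, where $4\mid h$. In $G_n(x_0x_1x_{h+1})$ put $y_i=x_i^{(-1)^i}$, and put $z_i=y_{i+h}$ if $i\equiv1,2\bmod4$ and $z_i=y_i$ otherwise. The relations become $z_iz_{i+h}=z_{i-1}$. For $n=16$ this gives two inequivalent T(6) presentations of one hyperbolic group. (The case $n=8$ is observed in \cite{CW}.) We do not know if the exclusion of special triples in Corollary \ref{cor:B} is necessary.
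\end{remark*}

\section{The proofs of the main results}\label{sec:main}

Throughout, $P=P_n(w)$ is admissible. Split the vertex of its presentation complex into several vertices, one for each component of $\Lambda$. The resulting complex $Y$ is connected, since $P$ is irreducible. Writing $K=\pi_1(Y)$, we have
\begin{equation}\label{eq:free}
G_n(w)\cong K*F
\end{equation}
for some free group $F$, which is trivial when $\Lambda$ is connected. The shift gives an action of $\Z_n$ on $Y$ that is simply transitive on edges and on faces. Let $X$ be the universal cover of $Y$ and let $E$ be the group of all lifts of elements of $\Z_n$ to $X$. Then $K$ is normal in $E$ and $E/K=\Z_n$. When $\Lambda$ is connected, $E$ is the usual shift extension $G_n(w)\rtimes\Z_n$.

Give each face the metric of a regular Euclidean $r$-gon with sides of length $1$. Each edge of a vertex link, and of $\Theta$, then has length
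\[\theta=\pi-2\pi/r.\]
We write $L_v$ for the link of a vertex $v$ of $X$, and $E_v$ for its stabilizer. The graph $L_v$ is a copy of a component of $\Lambda$. The group $E_v$ embeds in $\Z_n$ and acts freely on $L_v$, and the quotient is a component of $\Theta$. Thus the components of $\Theta$ correspond to the $E$-orbits of vertices. For standard facts about CAT(0) complexes we refer to \cite{BH}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] The complex $X$ is CAT(0) and unbounded, and its faces are isometrically embedded. If $r\geq4$ then every cycle in a vertex link has length greater than $2\pi$, and $G_n(w)$ is hyperbolic.
\item[(ii)] The map $v\mapsto E_v$ is a bijection from the vertices of $X$ to the maximal finite subgroups of $E$. Non-trivial elements of finite order in $E$ have finite centralizers, and $K$ is torsion-free.
\item[(iii)] The number $s(P)$ divides $2r$.
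\end{itemize}
\end{lemma}

\begin{proof}
(i) A non-trivial, cyclically reduced, null-homologous path of length at most five is the commutator of two loops at the same vertex. By (A1) there is no such pair of loops in $\Theta$ if $r\leq4$. So by (A2) the graph $\Lambda$ has girth at least four, and at least six if $r\leq 4$. Hence every cycle in a link has length at least $2\pi$, strictly so if $r\geq4$, and $X$ is CAT(0). The faces are locally isometrically embedded, and therefore isometrically embedded. Every edge lies in $r\geq3$ faces, so geodesics can be extended and $X$ is unbounded. If $r\geq4$ we may instead use regular hyperbolic $r$-gons with slightly smaller angles. This gives a CAT($-1$) metric, so $K$ and $K*F$ are hyperbolic.

(ii) Every finite subgroup fixes a point of $X$. The fixed set of a non-trivial element is convex and consists of vertices, so it has at most one point. Each $E_v$ is non-trivial, since each component of $\Theta$ has a cycle with at most two edges and $L_v$ has none. The assertions follow.

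(iii) Since $\Lambda$ is a simple graph, a corner of $Y$ is determined by its two edge-ends. So the substitutions preserving $P$ act on $Y$, and together with the shift they generate a group of order $ns(P)$. The stabilizer of the face $w$ has order $s(P)$. An element $x_i\mapsto x_{ui+c}^\epsilon$ that fixes this face pointwise has $\epsilon=1$ and $ud_j=d_j$ for all $j$, so $u=1$ and $c=0$. Thus the stabilizer embeds in the dihedral group of order $2r$.
\end{proof}

\begin{lemma}\label{lem:nosplit}
The group $E$ is one-ended and does not split over a two-ended subgroup.
\end{lemma}

\begin{proof}
Suppose that $E$ acts on a tree $T$ without inversions and without a global fixed point. Since the groups $E_v$ are finite, there is an equivariant map from the vertices of $X$ to those of $T$. Send each edge to the geodesic between the images of its ends. As $E$ is transitive on edges, these geodesics have a common length, which is positive.

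Let $r=3$. The image of the boundary of a face is an equilateral triangle in a tree, so the midpoints of its three sides coincide. Faces that share an edge therefore give the same midpoint. Since the links are connected, all faces give the same midpoint, and $E$ fixes it. So $E$ has no splitting at all. It is infinite, and hence is one-ended by Stallings' theorem.

Now let $r\geq4$, and suppose that the edge stabilizers of $T$ are two-ended. The image of the boundary of a face is a finite tree with at least two leaves. So there are two corners of the face at which the images of the two sides begin with the same edge of $T$. These corners are two edges of $\Theta$, and together they contain a cycle with one or two edges. A lift of this cycle to a link $L_v$ joins a vertex $y$ to $ay$ for some $a\in E_v$, and $a^2\neq1$ by (A2). The edges of $X$ corresponding to the vertices of this lift all have images beginning with the same edge of $T$, so $a$ fixes that edge. But a two-ended group has an infinite cyclic normal subgroup, and every square centralizes it. This contradicts Lemma \ref{lem:basic}(ii).

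It remains to show that $X$ is one-ended when $r\geq4$. We first claim that $L_v-\sigma$ is connected whenever $\sigma$ is a vertex or a pair of adjacent vertices. If not, choose a disconnecting $\sigma$ and a component $B$ of $L_v-\sigma$ with $|B|$ minimal. The graph $L_v-B$ is connected, so no $E_v$-translate of $\sigma$ lies in $B$, for such a translate would cut off a smaller component. If $\sigma$ spans an edge, then the translates of that edge are either pairwise disjoint or, by (A2), form disjoint cycles with at least six edges. So any vertex of $B$ in the orbit of a vertex of $\sigma$ would belong to a translate of $\sigma$ that lies in $B$. It follows that $\sigma$ lies over one vertex of $\Theta$ and $B$ lies over the other. The lifts of a fixed non-loop edge of $\Theta$ join the vertices of $B$ to distinct vertices of $\sigma$, so $|B|\leq2$. But a vertex of $B$ has $r\geq4$ distinct neighbours in $B\cup\sigma$. This contradiction proves the claim.

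Subdivide each face of $X$ into $r$ squares, by joining its centre to the midpoints of its sides. The links of the resulting square complex are the graphs $L_v$, complete bipartite graphs $K_{2,r}$ and $r$-cycles. So it is a CAT(0) square complex in which no link is disconnected by deleting a vertex or two adjacent vertices. We finish with a standard argument (compare \cite{BM}). Let the height of a vertex be its edge-path distance from a base vertex. The descending edges at any vertex span a simplex in its link, so the ascending edges span a connected subgraph.

Suppose that the vertices are coloured with two colours, and that the set of bichromatic edges is finite and non-empty. Among the lower endpoints of these edges choose one, $v$, of greatest height. If two ascending edges at $v$ span a square, the other two edges of that square are monochromatic, so the two edges at $v$ are both bichromatic or both monochromatic. Hence all ascending edges at $v$ are bichromatic. Changing the colour of $v$ makes them monochromatic, and any new bichromatic edge has its lower endpoint below $v$. After finitely many such changes the colouring is constant. So one of the original colour classes was finite, and $X$ is one-ended.
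\end{proof}

\begin{lemma}\label{lem:out}
If $G_n(w)$ is hyperbolic then $\Out(K)$ is finite, and conjugation embeds $E$ in $\Aut(K)$.
\end{lemma}

\begin{proof}
By \eqref{eq:free} and Lemma \ref{lem:nosplit}, $K$ and $E$ are one-ended hyperbolic groups with the same boundary. They are not virtually surface groups, because $\chi(K)=\chi(Y)>0$. Such a group splits over a two-ended subgroup if and only if its boundary has a local cut point (\cite[Theorem 6.2]{Bowditch}, together with \cite{Swarup}). So Lemma \ref{lem:nosplit} shows that $K$ does not split over a virtually cyclic subgroup. A hyperbolic group with no such splitting has finite outer automorphism group, by the theorems of Paulin and Rips \cite{Paulin}, \cite[Corollary 1.3]{BF}.

The group $K$ is torsion-free and non-elementary hyperbolic, so its centre is trivial. Its centralizer in $E$ is therefore finite. Each element of this centralizer commutes with the infinite group $K$, so is trivial by Lemma \ref{lem:basic}(ii).
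\end{proof}

We use primes for the objects associated with a second admissible presentation $P'$. The geometric part of the argument is contained in the next result, which is proved in Section \ref{sec:lemma}.

\begin{mainlemma}
For every isomorphism $\Phi:E\to E'$ there is a cellular isometry $f:X\to X'$ such that $f(gx)=\Phi(g)f(x)$ for all $g\in E$ and $x\in X$.
\end{mainlemma}

If in addition $\Phi(K)=K'$, then $n=n'$ and $f$ descends to an isomorphism $Y\to Y'$. This conjugates the shift to its $u$th power for some unit $u$, so it acts on edges by
\begin{equation}\label{eq:affine}
x_i\mapsto x_{ui+c}^\epsilon
\end{equation}
for some $c$ and $\epsilon$. It takes faces to faces, so $P$ and $P'$ are equivalent.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Equivalent presentations define isomorphic groups. Conversely, suppose that $G_n(w)\cong G_{n'}(w')$. Since $K$ and $K'$ are one-ended, \eqref{eq:free} and the uniqueness of the Grushko decomposition give $K\cong K'$. Identify these two groups. By Lemma \ref{lem:out} we may regard $E$ and $E'$ as subgroups of $\Aut(K)$ containing the group $K$ of inner automorphisms. Then $C=E/K$ and $C'=E'/K$ are cyclic subgroups, of orders $n$ and $n'$, of the finite group $\Out(K)$. If they are conjugate then there is an isomorphism $E\to E'$ preserving $K$, and so $P$ and $P'$ are equivalent.

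Let $N$ be the normalizer of $C$ in $\Out(K)$. We claim that the exponent of $N/C$ divides $s=s(P)$. Let $\psi\in\Aut(K)$ represent an element of $N$. Conjugation by $\psi$ is an automorphism of $E$ that restricts to $\psi$ on $K$. Main Lemma provides a cellular isometry $f$ of $X$ with $fgf^{-1}=\psi(g)$ for all $g\in K$. The induced automorphism of $Y$ has the form \eqref{eq:affine}, where $(u,\epsilon)$ lies in the group of $s$ substitutions preserving $P$. Its $s$th power is therefore a power of the shift. Thus $f^s\in E$, and so $\psi^s\in E$, which proves the claim.

In case (a) the claim shows that $C$ is self-normalizing, and likewise so is $C'$. Vdovin's theorem \cite{Vdovin} states that any two Carter subgroups (that is, nilpotent self-normalizing subgroups) of a finite group are conjugate. Hence $C$ and $C'$ are conjugate.

In case (b) the group $C$ is a $p$-group and $p$ does not divide $|N:C|$. So $C$ is a Sylow $p$-subgroup of $\Out(K)$. Since $|C'|=|C|$, again $C$ and $C'$ are conjugate.
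\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
A substitution \eqref{eq:sub} with $\epsilon=1$ multiplies the triple of differences by $u$. One with $\epsilon=-1$, followed by inversion of the relators, reverses the triple and multiplies it by $-u$. So two presentations are equivalent if and only if their triples are similar. Moreover, a T(6) presentation fails to be asymmetric if and only if some unit $v$ permutes its three differences non-trivially. If $v$ interchanges two of them then the triple is similar to $(1,v,-1-v)$ with $v^2\equiv1$. If $v$ permutes them cyclically then it is similar to $(1,v,v^2)$ with $1+v+v^2\equiv0$. In both cases the triple is special.

By \cite[Theorem A]{CW} the T(6) groups are hyperbolic, except when $n=7$ or $8$, or when $n=21$ or $24$ and the triple is similar to $(1,4,-5)$. By \eqref{eq:T6}, every T(6) triple is similar to $(1,2,4)$ if $n=7$, and to $(1,3,4)$ if $n=8$. All four exceptions are special, with $v=2,3,4,-5$ for $n=7,8,21,24$ respectively. So the assertion for non-special triples follows from Theorem \ref{thm:A}(a).

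Let $n=n'$ be a power of a prime $p$. By the previous paragraph we may assume that $n\neq7,8$, so the groups are hyperbolic. If $p\geq5$ then Theorem \ref{thm:A}(b) applies, since $s(P)$ divides $6$. The values $v=\pm1$ violate \eqref{eq:T6}, as does $n=3$, and $v^2+v+1$ is never divisible by $2$ or by $9$. So if $p=3$ there are no special T(6) triples. If $p=2$ then $v=n/2+1$ also violates \eqref{eq:T6}, which leaves only $v=n/2-1$. In that case, of any two inequivalent presentations at least one is asymmetric, and Theorem \ref{thm:A}(b) applies.

For the count, there are $J_2(n)$ triples with sum $0$ that generate $\Z_n$, and the units act freely on them. The symmetric group $S_3$ acts on the resulting $J_2(n)/\varphi(n)=n\prod_{p\mid n}(1+1/p)$ classes, freely on those that are not special. Each of the congruences $v^2\equiv1$ and $v^2+v+1\equiv0$ has $O(2^{\omega(n)})$ solutions. Only $O(n)$ triples violate \eqref{eq:T6}, and they form $O(n/\varphi(n))=O(2^{\omega(n)})$ classes. The remaining $S_3$-orbits define pairwise non-isomorphic groups, and the formula follows.
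\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
A word is determined by its signs, its first subscript and its vector $d$ of differences, which is subject only to $\sum d_j=0$. Fix the signs. There are $J_{r-1}(n)\geq n^{r-1}/\zeta(2)$ vectors $d$ that generate $\Z_n$.

A closed path in $\Theta$ of length at most five that is not null-homologous has label sum $\sum a_jd_j$, where $0<\sum|a_j|\leq5$. The integers $a_j$ are not all equal. Indeed, the sum of all the edges of $\Theta$ is a $1$-cycle only if $w$ has exponent sum zero, and for $3\leq r\leq5$ this would force $r=4$. So only $O(n^{r-2})$ vectors violate (A2). If $P$ is admissible but not asymmetric, the proof of Lemma \ref{lem:basic}(iii) gives a non-trivial dihedral permutation $\tau$ and a unit $v$ with $d_{\tau(j)}=vd_j$ for all $j$. Then $v^{2r}=1$, so there are $O((2r)^{\omega(n)})=n^{o(1)}$ choices for $(\tau,v)$. Each choice allows at most $n^{r-2}$ vectors. Finally, an admissible presentation can define a non-hyperbolic group only if $r=3$. By \cite{CW}, for $n>24$ this happens only for presentations equivalent to $P_n(x_0x_mx_k^{-1})$ with $2(2k-m)\equiv0\bmod n$, which excludes $O(n)$ further vectors. This proves the first assertion.

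Cyclic permutation, inversion and the substitutions \eqref{eq:affine} give an action of a group of order $4rn\varphi(n)$ on the $2^rnJ_{r-1}(n)$ words under consideration. Its orbits are the equivalence classes. Every orbit has at least $n\varphi(n)$ elements, by irreducibility. The action is free on words whose presentation is admissible and asymmetric, since then $\Lambda$ is simple and only powers of the shift preserve $P$. The count now follows from the first assertion and Theorem \ref{thm:A}(a).
\end{proof}

\section{The proof of Main Lemma}\label{sec:lemma}

\subsection{Straightened faces and their angles}\label{sec:straighten}

The statement is symmetric in the two presentations. So we may assume that $r\leq r'$, and that if $r=r'=3$ and just one of $\Theta,\Theta'$ has loops, then it is $\Theta$.

By Lemma \ref{lem:basic}(ii) there is a bijection $f$ from the vertices of $X$ to those of $X'$, defined by $E'_{f(v)}=\Phi(E_v)$, and it is $\Phi$-equivariant. Map each edge $uv$ of $X$ to the geodesic $[f(u),f(v)]$. Since $E$ is transitive on edges, these geodesics have a common length $D>0$. We must show that they are edges and that the boundary of each face maps to the boundary of a face.

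Define a map $L_v\to L'_{f(v)}$ as follows. Send the vertex given by the edge $vu$ to the initial direction of $[f(v),f(u)]$, and send each edge of $L_v$ to a shortest path between the images of its ends. The group $E$ acts freely on corners, so these paths can be chosen equivariantly. We obtain a map
\[g:\Theta\to\Theta'\]
that is bijective on components. It takes the $j$th edge of $\Theta$ to a locally geodesic path, of length $\delta_j\geq0$, say. The vertices of $\Theta$ need not map to vertices. The map $g$ has the following property.
\begin{itemize}
\item[($*$)] If a closed path $\rho$ in $\Theta$ has at most five edges and $g(\rho)$ is null-homologous, then $\rho$ is null-homologous.
\end{itemize}
To see this, lift $\rho$ to a path in some $L_v$ from $y$ to $ay$, where $a\in E_v$. Its image joins a point $y'$ to $\Phi(a)y'$. This image is closed, since $g(\rho)$ is null-homologous and $E'_{f(v)}$ is abelian. As $E'_{f(v)}$ acts freely on the link we have $a=1$, and (A2) applies.

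Let $p_1,\ldots,p_r$ be the images of the consecutive vertices of a face of $X$. They are distinct, and the geodesic polygon they span has angle $\alpha_j=\min\{\delta_j,\pi\}$ at $p_j$. Consider the $r-2$ geodesic triangles $(p_1,p_j,p_{j+1})$. Each has angle sum at most $\pi$, so the triangle inequality for angles gives $\sum\alpha_j\leq(r-2)\pi$. Equivalently,
\begin{equation}\label{eq:curv}
\kappa(g):=\sum_{j=1}^r\max\{\pi-\delta_j,0\}\geq2\pi.
\end{equation}

\subsection{The map between the quotient graphs}

\begin{lemma}\label{lem:graph}
We have $r=r'$, and $g$ is an isomorphism of graphs.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in\Theta'$ be the images of the two vertices of $\Theta$.

\smallskip
\noindent\emph{Case 1: $r'=3$.} Here $r=3$ and the triangle $(p_1,p_2,p_3)$ is equilateral, so $\delta_j\leq\pi/3=\theta'$ for all $j$. Each of $\Theta,\Theta'$ consists either of three parallel edges or of two loops joined by an edge.

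Suppose that $\Theta$ has loops. By ($*$) each maps to an essential closed path, of length at most $\theta'$, and so runs once round a loop of $\Theta'$. These two loops of $\Theta'$ are different, for otherwise a path with four edges would violate ($*$). The points $\xi$ and $\eta$ lie on them and are at distance at most $\theta'$. So $\xi$ and $\eta$ are the vertices of $\Theta'$, and $g$ is an isomorphism.

Suppose that $\Theta$ has no loops. Then neither has $\Theta'$. By ($*$), any two of the three paths from $\xi$ to $\eta$ form an essential closed path of length at most $2\theta'$. This must be an embedded cycle of length exactly $2\theta'$. So each path has length $\theta'$, and the three leave $\xi$ in different directions. Hence $\xi$ is a vertex and $g$ is an isomorphism.

\smallskip
\noindent\emph{Case 2: $r'\geq4$.} Consider any map $g:\Theta\to\Theta'$ that is bijective on components, takes edges to locally geodesic paths and satisfies ($*$). We show that $\kappa(g)\leq2\pi$, with equality only if $g$ is an isomorphism. By \eqref{eq:curv} this suffices.

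First suppose that $\xi$ and $\eta$ are vertices. Call an edge of $\Theta$ \emph{collapsed} if it maps to a constant path, and \emph{short} if it maps to a path with one edge. A collapsed edge contributes $\pi$ to $\kappa(g)$ and a short edge contributes $2\pi/r'$. The other edges contribute nothing, because $2\theta'\geq\pi$. By ($*$) no loop is collapsed, and at most one edge is collapsed.

If $\xi\neq\eta$ then no edge is collapsed. Two short edges with the same image would be parallel non-loop edges or loops at the same vertex, contrary to ($*$). So there are at most $r'$ short edges and $\kappa(g)\leq2\pi$. Since $r\leq r'$, equality forces $g$ to be an isomorphism.

If $\xi=\eta$ then $\Theta$ and $\Theta'$ are connected, so the number $\lambda$ of loops at $\xi$ satisfies $2\lambda<r'$. Every short edge maps to one of these loops. There are two possibilities.
\begin{itemize}
\item There is a collapsed edge $a$. If short edges $b,c$ had the same image, then $a,b,c$ would carry a closed path of length at most four that uses each of $b,c$ once and has null-homologous image. This contradicts ($*$). So $\kappa(g)\leq\pi+2\pi\lambda/r'<2\pi$.
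\item There is no collapsed edge. Suppose that three short edges have the same image. If two of them are loops, then either these are at the same vertex or the three edges include one that joins them, or all three are loops and some two are at the same vertex. Otherwise two of them, $b$ and $c$, are not loops. By ($*$), when $b$ and $c$ are given the same initial vertex they map in opposite directions. So the third edge $e$ is a loop, and one of the paths $bc^{-1}e^{\pm2}$ (with $b,c$ oriented away from the vertex of $e$) has null-homologous image. In every case ($*$) is violated by a path with at most four edges. So there are at most $2\lambda$ short edges, and $\kappa(g)\leq4\pi\lambda/r'<2\pi$.
\end{itemize}

Now let $\xi$ and $\eta$ be arbitrary, and choose closed edges of $\Theta'$ containing them. Slide $\xi$ and $\eta$ along these edges, with parameters $(s,t)\in[0,1]^2$, dragging and tightening the paths. If the two edges coincide we parametrize them in the same direction. We obtain maps $g_{s,t}$ that are homotopic to $g$, and so satisfy ($*$). Each $\delta_j$ is the distance between two points that move along edges of a tree, the universal cover of a component of $\Theta'$. It is an affine function of $(s,t)$, unless the points move along the same edge of the tree, in which case it is $\theta'|s-t|$.

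If the two chosen edges coincide, subdivide the square $[0,1]^2$ along the diagonal $s=t$; otherwise leave it as it is. Then $\kappa(g_{s,t})$ is convex on each cell. It is at most $2\pi$ at the four corners, so $\kappa(g)\leq2\pi$. If equality holds, then it holds at every corner of the smallest cell containing the parameters of $g$, and all those corners give isomorphisms. In the subdivided square the two ends of the diagonal have $\xi=\eta$, so they do not give isomorphisms. Two corners differing in just one coordinate cannot both give isomorphisms either: if we start with an isomorphism and slide the image of a vertex across an edge, then any other edge at that vertex is stretched to a reduced path with at least two edges. So the cell is a single corner, and $g$ is an isomorphism.
\end{proof}

\subsection{Flat triangles: concluding the proof}

By Lemma \ref{lem:graph} and equivariance, each map $L_v\to L'_{f(v)}$ is an isomorphism. Also $\alpha_j=\theta$ for all $j$, so equality holds in \eqref{eq:curv}. Hence each triangle used in Section \ref{sec:straighten} has angle sum $\pi$, and so has the same angles as its Euclidean comparison triangle. Moreover the triangle inequalities used there are equalities. This holds whichever vertex of the polygon is called $p_1$, and it has two consequences.
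\begin{itemize}
\item[(F1)] The convex hull of $p_{j-1},p_j,p_{j+1}$ is a flat triangle, with two sides of length $D$ meeting at angle $\theta$ (by the Flat Triangle Lemma \cite[II.2.9]{BH}). Its directions at $p_j$ form an edge of the link of $p_j$.
\item[(F2)] If $r\geq4$ then $\angle_{p_3}(p_2,p_1)+\angle_{p_3}(p_1,p_4)=\theta$.
\end{itemize}

We show that the image $[p,q]$ of an edge $uv$ of $X$ is an edge of $X'$. It leaves $p=f(u)$ along an edge, so otherwise it has a vertex $z$ of $X'$ in its interior. The corners at $u$ of the $r$ faces containing $uv$ give flat triangles $\Delta_1,\ldots,\Delta_r$ as in (F1), each with $[p,q]$ as a side. For $i\neq j$ the intersection $\Delta_i\cap\Delta_j$ is convex, and its only direction at $p$ is that of $[p,q]$, because the link is a simple graph. Thus $\Delta_i\cap\Delta_j=[p,q]$. At each interior point of $[p,q]$ the triangles therefore give $r$ arcs of length $\pi$ in the link, which have the same two endpoints and are otherwise disjoint. If $r\geq4$, the resulting cycle of length $2\pi$ in the link of $z$ contradicts Lemma \ref{lem:basic}(i).

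If $r=3$, multiply the metric of $X$ by $D$, and extend $f$ to $X$ by mapping each face isometrically to its flat triangle. At a vertex this extension induces an isomorphism of links. At an interior point of an edge it maps the link, which consists of three arcs of length $\pi$, injectively and preserving lengths. Any two points of that link lie on a cycle of length $2\pi$, and such a cycle is isometrically embedded in a graph with no shorter cycles. So the map of links is isometric there as well. Thus $f$ is locally an isometric embedding, and so it is injective \cite[II.4.14]{BH}. But $z$ is the image both of a vertex of $X$ and of an interior point of $uv$, a contradiction.

So $D=1$ and $f$ takes edges to edges. If $r=3$ then (F1) shows that it takes faces to faces. If $r\geq4$, let $\Pi$ and $\Pi'$ be the faces of $X'$ that have the corners $p_1p_2p_3$ and $p_2p_3p_4$. The geodesic $[p_3,p_1]$ is a diagonal of $\Pi$, so its direction at $p_3$ is interior to the edge of the link given by $\Pi$. By (F2) this direction also lies on the edge of the link given by $\Pi'$. Hence $\Pi=\Pi'$. Repeating this round the polygon shows that $p_1,\ldots,p_r$ bound a face.

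Therefore $f$ extends to an equivariant cellular map $X\to X'$ that is isometric on each face, is bijective on vertices and induces isomorphisms of links. It is a cellular isometry, and Main Lemma is proved.\qed

\end{document}
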